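\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CY}{CY}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}

\title[Short proofs of the existence criteria for LCWs]{Short proofs of the existence criteria for limiting Carleman weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angulo-Ardoy, Faraco and Guijarro gave criteria for a manifold of dimension $3$ or $4$ to carry a limiting Carleman weight (LCW). We give short proofs of these criteria. The algebraic obstructions come from a reflection, and the classification of Weyl tensors from one identity. We also prove, without using any curvature tensor, that a product of two surfaces has a local LCW exactly when one factor is of revolution. This argument needs no hypothesis on the Weyl tensor, and it applies to the product of a surface with any manifold.
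\end{abstract}

\maketitle

\section{Introduction}

Limiting Carleman weights are the phases that allow the method of Sylvester and Uhlmann \cite{SU} for the Calder\'on problem to be used on a Riemannian manifold. Dos Santos Ferreira, Kenig, Salo and Uhlmann described them geometrically. Their description, which the reader may take as a definition, is all that we need to know about them.

\begin{thm}[{\cite[Remark 2.8 and Lemma 2.9]{DKSU}}]\label{DKSU}
For a smooth function $\varphi$ without critical points on $(M,g)$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is an LCW.
\item Near each point there are coordinates with $x_1=\varphi$ in which $g=c\,(dx_1^2+h)$, where $c>0$ and $h$ is a metric in the variables $x_2,\dots,x_n$.
\item $X=|\nabla\varphi|^{-2}\nabla\varphi$ is a conformal Killing field: $\Lie_Xg=2\sigma g$ for some function $\sigma$.
\end{enumerate}
\end{thm}

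In particular, conformal metrics have the same LCWs. A \emph{local LCW at $p$} is an LCW on some neighborhood of $p$. The papers \cite{AFGR,AFG} study its existence through the Weyl operator $W$ and the Cotton--York tensor $\CY$, using the following notions.

\begin{defn}
In dimension $4$, a vector $v\neq0$ spans an \emph{eigenflag direction} if $W(v\wedge v^\perp)\subset v\wedge v^\perp$. In dimension $3$, it does so if $\CY(v,v)=0$ and $\CY$ vanishes on $v^\perp\times v^\perp$.

A smooth distribution $D$ is a \emph{conformal factor} if, locally, some metric conformal to $g$ is a product whose factors are tangent to $D$ and $D^\perp$.
\end{defn}

Whether a given $D$ is a conformal factor can be checked by differentiation (Proposition \ref{criterion}). The eigenflag directions supply the candidates.

\begin{thm}[{\cite[Theorem 1.6]{AFG}}]\label{three}
Let $\dim M=3$ and $p\in M$.
\begin{enumerate}
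\item If $p$ lies in the closure of $\{\det\CY\neq0\}$, there is no local LCW at $p$.
\item On a simply connected domain $U$ where $\CY\ne0$ and $\det\CY=0$, the eigenflag directions form two smooth line fields. There is an LCW on $U$ if and only if one of them is a conformal factor.
\item If $\CY=0$ near $p$, a conformal chart at $p$ identifies the local LCWs with those of $\R^3$.
\end{enumerate}
\end{thm}

In dimension four there are four cases.

\begin{lem}[{\cite[Lemma 1.9]{AFG}}]\label{types}
An algebraic Weyl operator $W$ in dimension $4$ is of exactly one of these types.
\begin{description}
\item[A] There is no eigenflag direction.
\item[B] $W$ has three double eigenvalues, and there are exactly four eigenflag directions, which are mutually orthogonal.
\item[C] $W$ has two eigenvalues, of multiplicities $2$ and $4$, and the eigenflag directions fill two orthogonal planes.
\item[D] $W=0$.
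\end{description}
\end{lem}

We say that a surface is \emph{of revolution at $q$} if its metric is $dr^2+\rho(r)^2d\theta^2$, with $\rho>0$, in some coordinates around $q$. After rescaling $\theta$ we may assume $|\rho'|<1$ near $q$, and this is then the metric of a surface of revolution in $\R^3$, away from its axis. The main theorem of \cite{AFG} reads as follows.

\begin{thm}[{\cite[Theorem 1.7]{AFG}}]\label{four}
Let $\dim M=4$ and $p\in M$.
\begin{enumerate}
\item[(A)] If $p$ lies in the closure of the set of points of type A, there is no local LCW at $p$.
\item[(B)] If $W$ has type B near $p$, there is a local LCW at $p$ if and only if one of the four eigenflag line fields is a conformal factor near $p$.
\item[(C)] Suppose that $W$ has type C near $p$ and that the two eigenflag plane fields satisfy the conditions of Proposition \ref{criterion}. Then a neighborhood of $p$ is conformal to a product of surfaces $S_1\times S_2$, and there is a local LCW at $p=(q_1,q_2)$ if and only if some $S_i$ is of revolution at $q_i$.
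\item[(D)] If $W=0$ near $p$, a conformal chart at $p$ identifies the local LCWs with those of $\R^4$.
\end{enumerate}
\end{thm}

Part (C) rests on a statement about products, which we prove in a stronger form.

\begin{thm}\label{products}
Let $S$ be a Riemannian surface, $N$ a Riemannian manifold of positive dimension, and $p=(q,y)\in S\times N$. The following are equivalent.
\begin{enumerate}
\item $S$ is of revolution at $q$.
\item Some Killing field of $S$, defined near $q$, is nonzero at $q$.
\item Some local LCW at $p$ has its gradient everywhere tangent to $S$.
\item Some local LCW at $p$ has a gradient whose $S$-component at $p$ is nonzero.
\end{enumerate}
In particular, a product of surfaces $S_1\times S_2$ has a local LCW at $(q_1,q_2)$ if and only if some $S_i$ is of revolution at $q_i$.
\end{thm}

When $N$ is a surface and $W$ has no zeros, the equivalence of the first three conditions is \cite[Theorem 1.10]{AFG}. There the Weyl tensor of the product is computed, in order to show that the weight depends on one factor only. It is then computed again in adapted coordinates, and the resulting equations are integrated. The shortest earlier proof that we know, by Angulo, Faraco, Guijarro and Salo \cite[Theorem 7.1]{AFGS}, also passes through the reduction to one factor. That reduction requires information on the curvature, as the weight $\log|x|$ on $\R^2\times\R^2$ shows. We avoid it altogether: we restrict the conformal Killing equation to $S\times\gamma$, where $\gamma$ is a geodesic of $N$, and read off a Killing field of $S$.

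The other steps become shorter too. The curvature computations behind the obstructions in \cite{AFGR} are replaced by the symmetry $x_1\mapsto-x_1$. The study of decomposable eigenvectors in \cite{AFG} is replaced by the identity \eqref{wedge}. No result of \cite{AFGR,AFG,AFGS} is assumed. Apart from Theorem \ref{DKSU}, the proofs of the theorems use only textbook facts, which are recalled where they are needed.

Several ingredients have earlier sources. The conformal Killing field of an LCW is a main tool in \cite{AFGS}. The relation between conformal fields on products and functions with pure trace Hessian goes back to Tashiro and Miyashita \cite{Ta,TM}. Souam and Van der Veken \cite[Theorem 1]{SV} obtain a Killing field of $S$ from an umbilical surface in $S\times\R$ that is neither horizontal nor vertical. Like us, they rotate a closed conformal field by a right angle. Reflection symmetry of the Weyl tensor is familiar in relativity \cite{HOW}, and it is observed for products $\R\times M^3$ in \cite{DKP}.

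Section \ref{s:factors} treats conformal factors and the reflection, and Section \ref{s:three} dimension three. Lemma \ref{types} is proved in Section \ref{s:weyl}, and Theorems \ref{products} and \ref{four} in Section \ref{s:four}. Section \ref{s:example} recovers the example of two ellipsoids from \cite{AFG}.

\section{Conformal factors and reflections}\label{s:factors}

Let $D$ be a distribution of rank $d$ on $(M^n,g)$, with $0<d<n$. Write $Y=Y^D+Y^\perp$ and $g=g^D+g^\perp$ according to $TM=D\oplus D^\perp$. The second fundamental form of $D$ is $B_1(Y,Y')=(\nabla_YY')^\perp$, for sections $Y,Y'$ of $D$. We call $D$ \emph{umbilical} if $B_1(Y,Y')=\ip{Y}{Y'}H_1$ for some vector field $H_1$. Define $B_2$ and $H_2$ in the same way for $D^\perp$, and put
\[
\Phi(Y)=\tfrac1d\Tr_g\Lie_{Y^\perp}g^D+\tfrac1{n-d}\Tr_g\Lie_{Y^D}g^\perp .
\]
The next criterion is \cite[Theorem 2.4]{AFG}; see also \cite{To}. As in \cite{AFG}, the proof follows the second fundamental forms through a conformal change.

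\begin{prop}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $D$ is a conformal factor.
\item $\Lie_Zg^D$ is a multiple of $g^D$ for every section $Z$ of $D^\perp$, $\Lie_Yg^\perp$ is a multiple of $g^\perp$ for every section $Y$ of $D$, and $d\Phi=0$.
\item $D$ and $D^\perp$ are umbilical, and $H_1+H_2$ is locally a gradient.
\end{enumerate}
\end{prop}

\begin{proof}
By the local de Rham theorem, a metric splits locally along $D$ and $D^\perp$ exactly when $D$ is parallel, that is, when $B_1=B_2=0$. Passing from $g$ to $e^{2u}g$ subtracts $\ip{\cdot}{\cdot}(\nabla u)^\perp$ from $B_1$ and $\ip{\cdot}{\cdot}(\nabla u)^D$ from $B_2$. So $e^{2u}g$ splits exactly when both distributions are umbilical and $H_1+H_2=\nabla u$. This proves (1)$\Leftrightarrow$(3).

For sections $Y,Y'$ of $D$ and $Z,Z'$ of $D^\perp$ we have
\begin{align*}
(\Lie_Zg^D)(Y,Y')&=-\ip{Z}{B_1(Y,Y')+B_1(Y',Y)},\\
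(\Lie_Zg^D)(Y,Z')&=-\ip{Y}{B_2(Z,Z')-B_2(Z',Z)},
\end{align*}
and $\Lie_Zg^D$ vanishes on $D^\perp\times D^\perp$. The same formulas hold with $D$ and $D^\perp$ exchanged. Hence the first two conditions in (2) together say that both distributions are umbilical. In that case $\Phi=-2(H_1+H_2)^\flat$, which proves (2)$\Leftrightarrow$(3).
\end{proof}

Recall that $W$ and $\CY$ are natural under isometries, except that $\CY$ changes sign with the orientation. A conformal change multiplies each of them by a positive function. By the Weyl--Schouten theorem, local conformal flatness is equivalent to $\CY=0$ in dimension $3$ and to $W=0$ in dimension $4$.

\begin{lem}\label{reflection}
Let $n=3$ or $4$. The gradient of an LCW spans a conformal factor, and it spans an eigenflag direction at every point. Conversely, a conformal factor of rank one on a simply connected domain is spanned by the gradient of an LCW.
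\end{lem}

\begin{proof}
The first claim is Theorem \ref{DKSU}(2). In those coordinates, $x_1\mapsto 2x_1(p)-x_1$ is an isometry of $dx_1^2+h$ that fixes $p$. Its differential $\tau$ sends $v=\nabla\varphi(p)$ to $-v$ and fixes $v^\perp$. If $n=4$, then $W_p$ commutes with the action of $\tau$ on bivectors, so it preserves the $(-1)$-eigenspace $v\wedge v^\perp$. If $n=3$, then $\tau^*\CY_p=-\CY_p$, so $\CY_p$ vanishes at $(v,v)$ and on $v^\perp\times v^\perp$.

For the converse, simple connectivity gives a global $u$ with $\nabla u=H_1+H_2$. A unit section of $D$ for $e^{2u}g$ is then parallel. It is therefore a Killing field and the gradient of a function $\varphi$, and $\varphi$ is an LCW by Theorem \ref{DKSU}(3).
\end{proof}

We shall also use the following consequence of continuity.
\begin{itemize}
\item[($*$)] On a connected set, a nowhere zero vector field that takes values in a finite union of distributions, any two of which meet only in $0$, takes values in a single one of them.
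\end{itemize}

\section{The three-dimensional criterion}\label{s:three}

\begin{proof}[Proof of Theorem \ref{three}]
A vector $v\ne0$ spans an eigenflag direction exactly when $\CY(z,z)=\ip vz\ip wz$ for all $z$ and some $w\perp v$. This forces $\det\CY=0$, so Lemma \ref{reflection} gives (1).

In case (2), the traceless symmetric tensor $\CY$ has simple eigenvalues $\lambda,-\lambda,0$, and hence locally a smooth orthonormal eigenframe $e_1,e_2,e_3$. In this frame $\CY(z,z)=\lambda(z_1+z_2)(z_1-z_2)$. The linear factors of a nonzero quadratic form are unique up to scale, so the eigenflag directions are those of $e_1\pm e_2$. They define two line fields on the simply connected $U$, and (2) follows from Lemma \ref{reflection} and ($*$). Part (3) is the Weyl--Schouten theorem.
\end{proof}

\section{Eigenflag directions of algebraic Weyl tensors}\label{s:weyl}

A Weyl operator in dimension $4$ is symmetric and traceless, and it commutes with the Hodge star \cite[1.126--1.128]{Besse}.

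\begin{proof}[Proof of Lemma \ref{types}]
Suppose that the unit vector $e_1$ spans an eigenflag direction. As in \cite{AFG}, diagonalize $W$ on $e_1\wedge e_1^\perp$ and apply the Hodge star. This gives an orthonormal basis with $W(e_i\wedge e_j)=\lambda_{ij}\,e_i\wedge e_j$, where $\lambda_{ij}=\lambda_{ji}$ and
\[
\lambda_{12}=\lambda_{34}=a,\quad \lambda_{13}=\lambda_{24}=b,\quad \lambda_{14}=\lambda_{23}=c,\quad a+b+c=0 .
\]
For $v=\sum v_ie_i\neq0$, the space $v\wedge v^\perp$ is spanned by the bivectors $v\wedge e_j$, and it is the kernel of $\omega\mapsto v\wedge\omega$. So $v$ spans an eigenflag direction exactly when
\begin{equation}\label{wedge}
v\wedge W(v\wedge e_j)=\sum_{\substack{i<k\\ i,k\neq j}}(\lambda_{kj}-\lambda_{ij})\,v_iv_k\;e_i\wedge e_k\wedge e_j
\end{equation}
vanishes for every $j$. Explicitly, the conditions are
\begin{align*}
(b-c)\,v_1v_2&=(b-c)\,v_3v_4=0,\\
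(a-c)\,v_1v_3&=(a-c)\,v_2v_4=0,\\
(a-b)\,v_1v_4&=(a-b)\,v_2v_3=0.
\end{align*}
If $a,b,c$ are distinct, only one coordinate of $v$ can be nonzero, and we have type B. If exactly two agree, say $b=c\ne a$, the conditions say that $(v_1,v_2)=0$ or $(v_3,v_4)=0$, and we have type C. If all three agree, then $W=0$.
\end{proof}

\begin{rem}\label{smooth}
On an open set of constant type B or C, these lines and planes locally form smooth distributions. Indeed, the multiplicities are constant, so the eigenspaces of $W$ vary smoothly. In a two-dimensional eigenspace, the unit self-dual and anti-self-dual elements $(e_i\wedge e_j\pm e_k\wedge e_l)/\sqrt2$ are unique up to sign, so they vary smoothly too. Their sum and difference determine the planes $\operatorname{span}(e_i,e_j)$ and $\operatorname{span}(e_k,e_l)$. In type B, the four lines are intersections of such planes.
\end{rem}

\section{Products and the four-dimensional criterion}\label{s:four}

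Let $J$ denote rotation by a right angle on an oriented disc $U$ in a surface. We use two elementary facts.
\begin{itemize}
\item[(i)] If $\nabla V$ is a multiple of the identity, then $JV$ is a Killing field. This holds because $J$ is parallel and skew.
\item[(ii)] If a Killing field $K$ on $U$ has $K(q)=0$ and $\nabla_vK=0$ for one nonzero $v\in T_qU$, then $K\equiv0$. Indeed, $(\nabla K)_q$ is a multiple of $J$, so it vanishes, and a Killing field is determined by its $1$-jet at a point.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{products}]
Write $g=g_S+g_N$. Given an LCW $\varphi$, let $X$ and $\sigma$ be as in Theorem \ref{DKSU}(3).

(2)$\Rightarrow$(1). The flow of the Killing field $K$ preserves $JK/|K|$ and $|K|$. So there are coordinates with $\partial_\theta=K$ and $\partial_r=JK/|K|$, and $\rho=|K|$ depends only on $r$.

(1)$\Rightarrow$(3). We have $g=\rho^2\bigl(d\theta^2+\rho^{-2}(dr^2+g_N)\bigr)$, so $\theta$ is an LCW.

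(3)$\Rightarrow$(2). Near $p$, the function $\varphi$ is a function on $S$, so $X$ is a nowhere zero vector field on $S$. Thus $\Lie_Xg_S=2\sigma(g_S+g_N)$. Evaluating on vectors tangent to $N$ gives $\sigma=0$.

Since (3) implies (4), one implication remains.

(4)$\Rightarrow$(2). Take a disc $U$ around $q$ and a unit speed geodesic $\gamma\colon I\to N$ through $y$, so small that the $S$-component $V$ of $X$ has no zeros on $U\times\gamma(I)$. Put $f=\ip{X}{\gamma'}$. We regard $V$, $f$ and $\sigma$ as objects on $U$ that depend on $t\in I$, and write a dot for $\partial_t$. The components of $\Lie_Xg=2\sigma g$ along $TU$ and $\gamma'$ are
\begin{equation}\label{system}
\Lie_Vg_S=2\sigma g_S,\qquad \dot V=-\nabla f,\qquad \dot f=\sigma .
\end{equation}
Differentiating the first equation in $t$ once, and then again, gives
\[
\Hess f=-\dot\sigma\,g_S,\qquad \Hess\sigma=-\ddot\sigma\,g_S .
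\]
By (i), $J\nabla f$ and $J\nabla\sigma$ are Killing fields on $U$ for each $t$.

Suppose that every Killing field on $U$ vanishes at $q$. We claim that, for each fixed $t$, a Killing field $K$ with $K\sigma=0$ is identically zero. Indeed,
\[
\Lie_{[K,V]}\,g_S=\Lie_K(2\sigma g_S)=0,
\]
so $[K,V]$ is a Killing field as well. Therefore $0=[K,V](q)=-\nabla_{V(q)}K$, and (ii) proves the claim.

The claim applies to $K=J\nabla\sigma$ and gives $\nabla\sigma=0$. It then applies to $K=J\nabla f$ and gives $\nabla f=0$. So $f$ depends only on $t$, and $V$ does not depend on $t$ by \eqref{system}.

If $f\equiv0$, then $\sigma=0$ and $V$ is a Killing field. Otherwise, consider the form $\eta=V^\flat+f\,dt$ on $U\times I$. It is the pullback of $X^\flat=|\nabla\varphi|^{-2}d\varphi$, so
\[
0=\eta\wedge d\eta=f\,dt\wedge dV^\flat .
\]
Hence $dV^\flat=0$, so $\nabla V=\sigma\,\mathrm{Id}$, and $JV$ is a Killing field by (i). In both cases we have found a Killing field that is nonzero at $q$, a contradiction.

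The last assertion follows because $\nabla\varphi$ has a nonzero component along $S_1$ or along $S_2$.
\end{proof}

\begin{rem}
The nontrivial Killing field in \cite[Theorem 1.10]{AFG} has to be considered away from its zeros, which are isolated by (ii). For example, the curvature of a paraboloid of revolution $P$ has a strict maximum at the vertex $o$. So every local Killing field vanishes at $o$, and $P\times P$ has no local LCW at $(o,o)$. On the other hand, if $S$ is simply connected and has a Killing field $K$ without zeros, then $d\theta=K^\flat/|K|^2$ has a global primitive, which is an LCW on all of $S\times N$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{four}]
By Lemma \ref{reflection}, the domain of an LCW contains no point of type A. This is (A). Part (B) follows from Lemma \ref{reflection}, Remark \ref{smooth} and ($*$), applied on small balls around $p$. In (C), the conformal splitting is Proposition \ref{criterion}, and the criterion for an LCW is Theorem \ref{products}. Part (D) is the Weyl--Schouten theorem.
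\end{proof}

\begin{rem}
For (C) alone, the implication (4)$\Rightarrow$(2) can be skipped. By Lemma \ref{reflection} and ($*$), the gradient of an LCW is tangent to one of the two factors, so the equivalence (1)$\Leftrightarrow$(3) of Theorem \ref{products} is enough.
\end{rem}

\section{Eigenflag directions without weights}\label{s:example}

\begin{cor}[{\cite[Theorem 1.8]{AFG}}]
Let $S_1,S_2\subset\R^3$ be ellipsoids, each with three different axes. Then $S_1\times S_2$ has eigenflag directions at every point, and it has no local LCW at any point.
\end{cor}

\begin{proof}
The curvature tensor of a product of surfaces is a combination of $\omega_1\otimes\omega_1$ and $\omega_2\otimes\omega_2$, where the $\omega_i$ are the area forms. It is therefore invariant under the reflection along any nonzero vector tangent to a factor, and so is $W$. As in Lemma \ref{reflection}, such a vector spans an eigenflag direction.

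By Theorem \ref{products}, a local LCW would give a nonzero local Killing field on some $S_i$. On a simply connected real-analytic manifold, local Killing fields extend globally \cite{No}, so $S_i$ would have infinitely many isometries. But every isometry of a closed analytic surface of positive curvature in $\R^3$ extends to an isometry of $\R^3$ \cite{CV}, and only eight of these preserve $S_i$.
\end{proof}

\end{document}
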